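\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\op}{\operatorname}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\simeq_{\mathrm{cc}}}

\title{Equivariant $\mathcal{Z}$-stability for single automorphisms\\ via sums of anticommuting elements}
\author{Claude}
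\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Wouters' theorem that an automorphism $\alpha$ of an algebraically simple, separable, nuclear, $\cZ$-stable $C^*$-algebra is cocycle conjugate to $\alpha\otimes\op{id}_\cZ$ when the traces form a Bauer simplex with finite-dimensional boundary. The proof works for any non-empty compact trace space. It constructs invariant central matrix algebras directly, from the scalar central limit theorem, comparison of projections and a Jordan--Wigner sum. It needs no $W^*$-bundles, Rokhlin towers or dynamical partitions of unity, and no structure theory for automorphisms of von Neumann algebras.

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Absorption of the Jiang--Su algebra $\cZ$ \cite{JiangSu} is the regularity hypothesis in the classification of simple nuclear $C^*$-algebras. Its counterpart for a group action $\alpha$ asks that $\alpha$ be cocycle conjugate to $\alpha\otimes\op{id}_\cZ$. Szab\'o conjectured that this always holds when the group is amenable and the algebra is separable, simple, nuclear and $\cZ$-stable \cite[Conjecture A]{SzaboSI}. The early results for finite algebras \cite{MatuiSatoII,Sato19,SzaboSI,GHV} restrict both the trace space and its orbits. For a single automorphism, Wouters removed the restriction on orbits, assuming that $T(A)$ is a Bauer simplex whose extremal boundary has finite covering dimension \cite[Theorem A]{Wouters}. This paper gives a short proof of that theorem, in the following more general form.

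\begin{theoremintro}\label{thm:A}
Let $A$ be an algebraically simple, separable, nuclear, $\cZ$-stable $C^*$-algebra with $T(A)$ non-empty and compact. Then $\alpha\cc\alpha\otimes\op{id}_\cZ$ for every $\alpha\in\op{Aut}(A)$.
\end{theoremintro}

Like the earlier proofs, ours ends with an argument of Matui--Sato \cite{MatuiSato}, which applies thanks to Szab\'o's theorem on equivariant property (SI) \cite{SzaboSI}. It reduces the problem to finding invariant matrix algebras in the uniform tracial central sequence algebra $A^\omega\cap A'$. The difficulty lies in finding them, and two ways of doing so are known.

Wouters uses Ozawa's theorem \cite{Ozawa} to view the tracial completion of $A$ as a trivial $W^*$-bundle. Short orbits in the base are treated by the work of Gardella--Hirshberg \cite{GH}, which rests on the theorems of Connes and Ocneanu \cite{Connes,Ocneanu}. Long orbits are treated by a topological Rokhlin lemma of Hirshberg--Wu \cite{HirshbergWu}, and the two parts are then glued.

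More recently, OpenAI \cite{OpenAI} proved the conjecture for unital stably finite algebras and all countable amenable groups, and Gardella \cite{Gardella} extended the result to amenable actions. The proof in \cite{OpenAI} first obtains equivariant uniform property Gamma, by way of a central limit theorem for noncommutative joint moments and an analysis of Gaussian quadratic forms. To get from there to matrix algebras it invokes the theorem of Szab\'o--Wouters \cite{SWGamma}, whose proof requires dynamical complemented partitions of unity and the equivariant McDuff theorem for von Neumann algebras \cite{SWMcDuff}.

We replace both stages by one elementary construction, carried out in full in Section~\ref{sec:core}. It uses neither simplicity nor nuclearity.

\begin{theoremintro}\label{thm:B}
Let $A$ be a separable, $\cZ$-stable $C^*$-algebra with $T(A)$ non-empty and compact, and let $\alpha\in\op{Aut}(A)$. For each $n\geq 2$ there is a unital $*$-homomorphism $M_n\to(A^\omega\cap A')^\alpha$.
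\end{theoremintro}

A unital copy of $M_2$ amounts to two anticommuting self-adjoint unitaries $\sigma$ and $v$, and we make them invariant one after the other. The average of $N$ consecutive translates of a contraction is moved by at most $2/N$. If cancellation is prevented, its $2$-norm is at least of order $N^{-1/2}$, which is much larger. Adding many copies of such an average magnifies both quantities at the same rate, and produces a large element that is still almost invariant. A sum of \emph{commuting} copies gives $\sigma$. Once $\sigma$ is invariant, it can be used to make copies \emph{anticommute}, and a sum of those gives $v$.

Several ingredients have precedents. The closest is \cite{OpenAI}, which introduced the use of commuting copies of whole orbits, their independence under extremal traces, and a central limit argument to split traces invariantly. Lemma~\ref{lem:clt} is a version of this for $\Z$, where a linear expression and the scalar central limit theorem suffice. Combining solutions for individual traces by Hahn--Banach and central projections, as in Lemma~\ref{lem:partner}, is a familiar device; see \cite{Ozawa,CETWW,CCEGSTW}. The formula that turns commuting elements into anticommuting ones is due to Jordan--Wigner \cite{JordanWigner}, and such sums are the subject of the fermionic central limit theorem \cite{Hudson}. What is new, as far as we know, is their use together with Lemma~\ref{lem:average} to obtain invariant matrix algebras. The method relies on the telescoping of sums over intervals in $\Z$. It does not recover \cite{OpenAI} for general amenable groups, and we do not treat the separate results of \cite{Wouters} on other groups and on Rokhlin dimension.

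Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:A} to Theorem~\ref{thm:B}. Section~\ref{sec:core} contains the construction, and Section~\ref{sec:main} deduces both theorems.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
The following conventions apply throughout.
\begin{itemize}[itemsep=2pt]
\item $A$ and $\alpha$ are as in Theorem~\ref{thm:B}. Automorphisms induced by $\alpha$ are again called $\alpha$, and $D^\alpha$ is the algebra of fixed points in $D$.
\item For $\beta\in\op{Aut}(B)$, we write $\alpha\cc\beta$ if $\phi\circ\alpha\circ\phi^{-1}=\op{Ad}(u)\circ\beta$ for an isomorphism $\phi\colon A\to B$ and a unitary multiplier $u$ of $B$.
\item A \emph{trace} is a tracial state, $T(D)$ is the set of all traces on $D$, and $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$. On $A$ we put $\|x\|_{2,u}=\sup_{\tau\in T(A)}\|x\|_{2,\tau}$.
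\item A \emph{symmetry} is a self-adjoint unitary. A \emph{Pauli pair} is a pair $(\sigma,v)$ of anticommuting symmetries. It generates a unital copy of $M_2$ in which $\sigma$ generates the diagonal.
\item $f\colon\R\to[-1,1]$ is the odd function $f(t)=\max\{-1,\min\{t,1\}\}$.
\end{itemize}
\end{notation}

Fix a free ultrafilter $\omega$ on $\N$. Let $A_\omega$ be the norm ultrapower of $A$, and put
\[
F_\omega(A)=\frac{A_\omega\cap A'}{A_\omega\cap A^\perp},\qquad
A^\omega=\ell^\infty(A)\big/\{(a_k):\lim_{k\to\omega}\|a_k\|_{2,u}=0\},
\]
where $A^\perp$ denotes the two-sided annihilator. A \emph{limit trace} on $A^\omega$ is one of the form $(a_k)\mapsto\lim_{k\to\omega}\tau_k(a_k)$ with $\tau_k\in T(A)$. The supremum of the $2$-norms of $(a_k)$ over all limit traces is $\lim_{k\to\omega}\|a_k\|_{2,u}$. By Dini's theorem, an increasing approximate unit $(e_k)$ of $A$ satisfies $\|1-e_k\|_{2,u}\to0$, so $A^\omega$ is unital. The natural map $F_\omega(A)\to A^\omega\cap A'$ is a unital equivariant surjection \cite[Propositions 4.5 and 4.6]{KR}; see \cite[Section 1]{SWGamma} for the non-unital case. By the \emph{$\e$-test} we mean Kirchberg's diagonal argument \cite[Lemma 3.1]{KR}: countably many conditions on representing sequences can be met exactly if any finitely many can be met up to any $\e>0$.

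\begin{definition}
A subalgebra $\cN\subset A^\omega\cap A'$ is \emph{admissible} if $\cN=A^\omega\cap C'$ for a separable $\alpha$-invariant $C^*$-algebra $C\subset A^\omega$ containing the image of $A$. Subsets $E_1,\dots,E_m$ of $\cN$ \emph{commute dynamically} if $\alpha^k(E_i)$ commutes with $\alpha^l(E_j)$ for all $k,l\in\Z$ and $i\neq j$.
\end{definition}

An admissible algebra $\cN$ is unital and $\alpha$-invariant. If $E\subset\cN$ is separable and self-adjoint, then the commutant of $\bigcup_k\alpha^k(E)$ in $\cN$ is again admissible. Hence, if every admissible algebra contains a matrix algebra or a Pauli pair of a given kind, then every admissible algebra contains any finite number of dynamically commuting ones.

\begin{lemma}\label{lem:admissible}
Let $\cN$ be admissible.
\begin{enumerate}[itemsep=2pt]
\item $\cN$ contains a unital copy of $M_n$ for every $n$.
\item Consider finitely many $*$-polynomials $P_j$ in $x_1,\dots,x_r,\alpha(x_1),\dots,\alpha(x_r)$. Suppose that for each $\e>0$ there are contractions $x_i\in\cN$ with $\|P_j\|_{2,\tau}\leq\e$ for all $j$ and all $\tau\in T(\cN)$. Then there are contractions $x_i\in\cN$ with $P_j=0$ for all $j$.
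\end{enumerate}
\end{lemma}
\begin{proof}
Write $\cN=A^\omega\cap C'$ and fix representatives of a dense sequence $c^{(1)},c^{(2)},\dots$ in $C$.

(1) This is standard, cf.\ \cite[Proposition 2.3]{CETWW}. As $A\cong A\otimes\cZ^{\otimes\infty}$, there are unital embeddings $\iota_k$ of $\cZ$ into the multiplier algebra of $A$ such that $\iota_k$ of the unit ball commutes up to $1/k$ with the $k$-th entries of $c^{(1)},\dots,c^{(k)}$. Take c.p.c.\ order zero maps $\phi_k\colon M_n\to\cZ$ for which the unique trace of $\phi_k(1)$ tends to $1$. Then $x\mapsto(e_k\iota_k(\phi_k(x))e_k)_k$ is a unital order zero map $M_n\to\cN$, hence a $*$-homomorphism.

(2) Limit traces restrict to traces on $\cN$. So the $\e$-test applies to the relations $P_j=0$ and $[x_i,c^{(k)}]=0$, measured in $\|\cdot\|_{2,u}$.
\end{proof}

We also need three well-known facts about traces.

\begin{lemma}\label{lem:traces}
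Let $\tau$ be a trace on a unital $C^*$-algebra $D$.
\begin{enumerate}[itemsep=2pt]
\item If $c\in D_+$ commutes with a unital subalgebra $E$, then $\tau(c\,\cdot)|_E$ is $\tau(c)$ times a trace on $E$. In particular, if $E\cong M_n$, then $\tau(cx)=\tau(c)\op{tr}(x)$ for $x\in E$ and all $c\in D\cap E'$.
\item If $\tau$ is extremal and $D$ is generated by commuting unital subalgebras $D_1,\dots,D_m$, then $\tau(d_1\cdots d_m)=\tau(d_1)\cdots\tau(d_m)$ for $d_j\in D_j$.
\item $\|f(a)-f(b)\|_{2,\tau}\leq\|a-b\|_{2,\tau}$ for self-adjoint $a,b\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. In (2), the centre of $\pi_\tau(D_j)''$ is central in the factor $\pi_\tau(D)''$. So $\pi_\tau(D_j)''$ is a finite factor and has a unique trace, and (1) gives the formula by induction. For (3), left multiplication by $a$ and right multiplication by $b$ commute on $L^2(D,\tau)$. Integrate $|f(s)-f(t)|^2\leq|s-t|^2$ against their joint spectral measure at the vector $1$.
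\end{proof}

\section{Reduction to a tracial statement}\label{sec:reduction}

In this section $A$ satisfies the hypotheses of Theorem~\ref{thm:A}. We recall the usual passage from tracial to norm central sequences, which goes back to \cite{MatuiSato} and appears as \cite[Theorem 2.1]{Wouters}. It uses the following published results, in which $Z_{n,n+1}$ is the prime dimension drop algebra.

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}[itemsep=2pt]
\item \textup{\cite[Corollary 3.8]{SzaboSSA}} If there is a unital $*$-homomorphism $\cZ\to F_\omega(A)^\alpha$, then $\alpha\cc\alpha\otimes\op{id}_\cZ$.
\item \textup{(Equivariant property (SI), \cite[Theorem B]{SzaboSI}.)} Let $e,h\in F_\omega(A)^\alpha$ be positive contractions and $\kappa>0$. Suppose that $\tau(ae)=0$ and $\tau(ah^k)\geq\kappa\tau(a)$ for all $a\in A_+$, $k\geq1$ and limit traces $\tau$.\footnote{The definitions in \cite[Section 2]{SzaboSI} use generalized limit traces that are non-trivial on $A$. Here these are multiples of limit traces. Indeed, algebraic simplicity makes every non-trivial lower semicontinuous tracial weight on $A$ bounded, and each non-zero positive element of $A$ is bounded away from zero on the compact set $T(A)$.} Then there is $s\in F_\omega(A)^\alpha$ with $s^*s=e$ and $hs=s$.
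\item \textup{\cite[Proposition 5.1]{RordamWinter}, \cite[Proposition 2.1]{Sato10}} Let $D$ be unital, let $\phi\colon M_n\to D$ be c.p.c.\ order zero, and let $s\in D$ satisfy $s^*s=1-\phi(1)$ and $\phi(e_{11})s=s$. Then there is a unital $*$-homomorphism $Z_{n,n+1}\to D$.
\item \textup{\cite[Section 3]{JacelonWinter}} $\cZ$ is an inductive limit of algebras of the form $Z_{n,n+1}$ with unital connecting maps.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:reduction}
If there is a unital $*$-homomorphism $\psi\colon M_n\to(A^\omega\cap A')^\alpha$ for every $n\geq2$, then $\alpha\cc\alpha\otimes\op{id}_\cZ$.
\end{prop}
\begin{proof}
If $z\in F_\omega(A)$ lifts an invariant element of $A^\omega\cap A'$, then so does $\frac1N\sum_{k=0}^{N-1}\alpha^k(z)$, and this lift is moved by at most $2\|z\|/N$. By the $\e$-test, $F_\omega(A)^\alpha\to(A^\omega\cap A')^\alpha$ is therefore surjective. The cone over $M_n$ is projective \cite[Theorem 10.2.1]{Loring}, so $\psi$ lifts to a c.p.c.\ order zero map $\phi\colon M_n\to F_\omega(A)^\alpha$. For $a\in A_+$ and a limit trace $\tau$, Lemma~\ref{lem:traces}(1) gives
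\[
\tau\big(a(1-\phi(1))\big)=0,\qquad \tau\big(a\phi(e_{11})^k\big)=\tau\big(a\psi(e_{11})\big)=\tau(a)/n.
\]
Parts (2) and (3) of Theorem~\ref{thm:quoted} now yield a unital $*$-homomorphism $Z_{n,n+1}\to F_\omega(A)^\alpha$ for every $n\geq2$. By part (4) and the $\e$-test there is one from $\cZ$, and part (1) applies.
\end{proof}

\section{Invariant Pauli pairs}\label{sec:core}

\subsection{Goal and strategy}

We return to the hypotheses of Theorem~\ref{thm:B}. The technical result of the paper is the following.

\begin{theorem}\label{thm:core}
Every admissible algebra $\cN$ contains a Pauli pair $(\sigma,v)$ with $\alpha(\sigma)=\sigma$ and $\alpha(v)=v$.
\end{theorem}

We first find a Pauli pair in which only $\sigma$ is invariant. We then modify it so that averaging $v$ over an orbit segment does not cause too much cancellation. Finally we add up anticommuting copies of that average. All estimates are proved for every trace on $\cN$, and not only for limit traces. This allows us to apply them to the reweighted traces of Lemma~\ref{lem:traces}(1).

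\subsection{Making one symmetry invariant}

\begin{lemma}\label{lem:clt}
Let $\cN$ be admissible and $\e>0$. There is a self-adjoint contraction $s\in\cN$ such that
\[
|\tau(s)|\leq\e,\qquad \tau(1-s^2)\leq\e,\qquad \|\alpha(s)-s\|_{2,\tau}\leq\e\qquad\text{for all }\tau\in T(\cN).
\]
\end{lemma}
\begin{proof}
Let $N\in\N$ and $m=N^4$. Choose $m$ dynamically commuting unital copies of $M_{2N}$ in $\cN$. Let $p_j$ be a rank one projection in the $j$-th copy, and let $D_j$ be the $C^*$-algebra generated by all translates of that copy. Put
\[
X_j=\sum_{k=0}^{N-1}\alpha^k(p_j)-\frac12,\qquad S=\frac{N^{1/4}}{\sqrt m}\sum_{j=1}^mX_j,\qquad s=f(S).
\]
The three conditions on $\tau$ are closed and convex, and involve only $D=C^*(D_1,\dots,D_m)$. By Krein--Milman it suffices to check them for an extremal trace $\tau$ on $D$.

Each $\alpha^k(p_j)$ has trace $1/(2N)$, and a product of two projections has non-negative trace. Hence
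\[
\tau(X_j)=0,\qquad \tau(X_j^2)\geq N\cdot\frac1{2N}-\frac14=\frac14,\qquad \|X_j\|\leq N.
\]
The elements $\alpha(X_j)-X_j=\alpha^N(p_j)-p_j$ have trace zero and $2$-norm at most $N^{-1/2}$. They are pairwise orthogonal in $L^2(D,\tau)$ by Lemma~\ref{lem:traces}(2). So
\[
\|\alpha(s)-s\|_{2,\tau}\leq\|\alpha(S)-S\|_{2,\tau}\leq N^{-1/4}.
\]

By Lemma~\ref{lem:traces}(2) again, the commuting elements $X_j$ are independent random variables under $\tau$. The Berry--Esseen theorem \cite[XVI.5, Theorem 2]{Feller} says that a sum of independent centred variables, each bounded by $N$ and with total variance $V$, has a distribution function uniformly within $6N/\sqrt V$ of the centred Gaussian one of variance $V$. Here $V\geq m/4$. Thus the distribution function of $S$ is within $12/N$ of that of a centred Gaussian variable $G$ with standard deviation at least $N^{1/4}/2$. Since $f$ is odd with total variation $2$, and $1-f^2$ is dominated by the indicator function of $(-1,1)$, we get
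\[
|\tau(s)|\leq\frac{24}N,\qquad \tau(1-s^2)\leq\mathbb P(|G|\leq1)+\frac{24}N\leq2N^{-1/4}+\frac{24}N.
\]
It remains to take $N$ large.
\end{proof}

\begin{lemma}\label{lem:partner}
Every admissible algebra $\cN$ contains a Pauli pair $(\sigma,v)$ with $\alpha(\sigma)=\sigma$.
\end{lemma}
\begin{proof}
Let $\e>0$ and take $s$ from Lemma~\ref{lem:clt}. For a self-adjoint contraction $v$, consider the positive element
\[
d(v)=1-v^2+(sv+vs)^2.
\]
By Lemma~\ref{lem:admissible}(2), applied to the approximate solution $(s,v)$, it is enough to find a self-adjoint contraction $v\in\cN$ with $\tau(d(v))<7\e$ for all $\tau\in T(\cN)$.

First fix one trace $\tau$ and work in $\pi_\tau(\cN)''$. Let $p$ be the spectral projection of $s$ for $[0,1]$, and put $q=1-p$ and $u=p-q$. Then $|u-s|=1-|s|\leq1-s^2$, so $\|u-s\|_{2,\tau}^2\leq\tau(|u-s|)\leq\e$. By the comparison theorem there is a central projection $z$ with $zq\precsim zp$ and $(1-z)p\precsim(1-z)q$. This gives a partial isometry $x=pxq$ with $\tau(x^*x)=\tau(zq)+\tau((1-z)p)$. The self-adjoint contraction $v=x+x^*$ anticommutes with $u$, so $\|sv+vs\|_{2,\tau}^2\leq4\e$. Moreover,
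\[
\tau(1-v^2)=\tau(zu)-\tau((1-z)u)\leq|\tau(zs)|+|\tau((1-z)s)|+\e\leq2\e,
\]
because $\tau(z\,\cdot)$ and $\tau((1-z)\,\cdot)$ are multiples of traces on $\cN$, with total mass $1$. Hence $\tau(d(v))\leq6\e$. By Kaplansky's density theorem, some self-adjoint contraction $v\in\cN$ has $\tau(d(v))<7\e$.

It follows that some convex combination of the functions $\tau\mapsto\tau(d(v))$ lies in the open convex set $\{g\in C(T(\cN),\R):\max g<7\e\}$. Otherwise Hahn--Banach separation would give a probability measure on $T(\cN)$ against which all these functions have integral at least $7\e$, and its barycentre would contradict the previous paragraph. Taking rational coefficients and repeating terms, we obtain self-adjoint contractions $v_1,\dots,v_n\in\cN$ with $\frac1n\sum_i\tau(d(v_i))<7\e$ for all $\tau\in T(\cN)$.

Choose a unital copy of $M_n$ in $\cN$ that commutes with $s,v_1,\dots,v_n$, and put $v=\sum_ie_{ii}v_i$. Then $d(v)=\sum_ie_{ii}d(v_i)$, so $\tau(d(v))=\frac1n\sum_i\tau(d(v_i))<7\e$ by Lemma~\ref{lem:traces}(1).
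\end{proof}

\subsection{Averaging without cancellation}

Averages of the second symmetry can vanish, for instance when $\alpha(v)=-v$. We avoid this by multiplying the second symmetries of two pairs chosen at random from a long list. The correlations between translates then become squares, up to a small error.

\begin{lemma}\label{lem:average}
Let $\cN$ be admissible and $N\in\N$. There are a symmetry $\sigma\in\cN^\alpha$ and a self-adjoint contraction $y\in\cN$ such that
\[
\sigma y=-y\sigma,\qquad \|\alpha(y)-y\|\leq\frac2N,\qquad \tau(y^2)\geq\frac1{2N}\quad\text{for all }\tau\in T(\cN).
\]
\end{lemma}
\begin{proof}
Fix $K=2^L\geq2N$. By Lemma~\ref{lem:partner}, there are $K+2L$ dynamically commuting Pauli pairs $(\sigma_i,v_i)$ in $\cN$ with $\alpha(\sigma_i)=\sigma_i$. The last $2L$ pairs generate a unital copy of $M_{K^2}$ whose diagonal is fixed by $\alpha$. Label its minimal diagonal projections $r_{ij}$ for $1\leq i,j\leq K$. With indices running from $1$ to $K$, put
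\[
\sigma=\sum_{i,j}r_{ij}\sigma_i,\qquad w=\sum_{i\neq j}r_{ij}v_iv_j,\qquad y=\frac1N\sum_{k=0}^{N-1}\alpha^k(w).
\]
Then $\sigma$ is an invariant symmetry, and $w$ is a self-adjoint contraction anticommuting with $\sigma$. Therefore $y$ is also such a contraction, and $\alpha(y)-y=(\alpha^N(w)-w)/N$.

Fix $\tau\in T(\cN)$ and $k,l\in\Z$, and consider the unitaries $u_i=\alpha^k(v_i)\alpha^l(v_i)$. For $i\neq j$, both factors of $u_j$ commute with $u_i$. The trace identity lets us interchange them, so $\tau(u_iu_j)=\tau(u_iu_j^*)$. Using Lemma~\ref{lem:traces}(1) for $M_{K^2}$, we obtain
\[
\tau\big(\alpha^k(w)\alpha^l(w)\big)=\frac1{K^2}\sum_{i\neq j}\tau(u_iu_j^*)=\Big\|\frac1K\sum_{i=1}^Ku_i\Big\|_{2,\tau}^2-\frac1K.
\]
The square on the right is non-negative, and it equals $1$ when $k=l$. Averaging over $0\leq k,l<N$ gives $\tau(y^2)\geq1/N-1/K\geq1/(2N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}

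\begin{proof}
Let $n\in\N$, $N=n^2$ and $m=n^3$. Starting from $\cN_1=\cN$, choose $\sigma_j,y_j\in\cN_j$ by Lemma~\ref{lem:average}, and let $\cN_{j+1}$ be the commutant in $\cN_j$ of $\sigma_j$ and all translates of $y_j$. Put
\[
\sigma=\sigma_1\cdots\sigma_m,\qquad Y=\sum_{j=1}^m\sigma_1\cdots\sigma_{j-1}\,y_j,\qquad v=f(Y).
\]
Then $\sigma$ is an invariant symmetry. The summands of $Y$ are self-adjoint and anticommute with $\sigma$. They also anticommute with each other: for $i<j$, the only factors of the $i$-th and $j$-th summands that fail to commute are $y_i$ and $\sigma_i$. Since the $\sigma_j$ are invariant, the same holds for the summands $\sigma_1\cdots\sigma_{j-1}(\alpha(y_j)-y_j)$ of $\alpha(Y)-Y$. Thus all cross terms cancel, and
\begin{equation}\label{eq:squares}
Y^2=\sum_{j=1}^my_j^2,\qquad (\alpha(Y)-Y)^2=\sum_{j=1}^m(\alpha(y_j)-y_j)^2\leq\frac{4m}{N^2}=\frac4n.
\end{equation}
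As $f$ is odd, $\sigma v=-v\sigma$. For $\tau\in T(\cN)$, Lemma~\ref{lem:traces}(3) and \eqref{eq:squares} give
\begin{equation}\label{eq:invariant}
\|\alpha(v)-v\|_{2,\tau}\leq2n^{-1/2}.
\end{equation}

It remains to see that $v$ is almost a symmetry. The positive element $c_j=\exp(-\sum_{i<j}y_i^2)$ commutes with $\cN_j$. By Lemma~\ref{lem:traces}(1) and the choice of $y_j$, we have $\tau(c_jy_j^2)\geq\tau(c_j)/(2N)$. Since $e^{-t}\leq1-t/2$ on $[0,1]$, it follows that
\[
\tau(c_{j+1})=\tau\big(c_je^{-y_j^2}\big)\leq\Big(1-\frac1{4N}\Big)\tau(c_j).
\]
Now $c_1=1$, and $c_{m+1}=e^{-Y^2}$ by \eqref{eq:squares}. As $0\leq1-f(t)^2\leq e^{-t^2}$ for all real $t$, we conclude that
\begin{equation}\label{eq:unitary}
\|1-v^2\|_{2,\tau}^2\leq\tau\big(e^{-Y^2}\big)\leq\Big(1-\frac1{4N}\Big)^m\leq e^{-n/4}.
\end{equation}
The bounds \eqref{eq:invariant} and \eqref{eq:unitary} hold for all $\tau\in T(\cN)$ and tend to zero as $n\to\infty$. Lemma~\ref{lem:admissible}(2) therefore provides an invariant Pauli pair in $\cN$.
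\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The algebra $\cN=A^\omega\cap A'$ is admissible. By Theorem~\ref{thm:core} it contains any finite number of commuting invariant Pauli pairs, so $\cN^\alpha$ contains a unital copy of $M_{2^k}$ for every $k$. Given $n\leq2^k$, the algebra $M_{2^k}$ contains a copy of $M_n$ whose unit has trace greater than $1-n2^{-k}$. Letting $k\to\infty$ and applying Lemma~\ref{lem:admissible}(2) to the relations for a unital system of invariant matrix units, we obtain a unital $*$-homomorphism $M_n\to\cN^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Theorem~\ref{thm:B} with Proposition~\ref{prop:reduction}.
\end{proof}

A Bauer simplex is compact, so Theorem~\ref{thm:A} contains \cite[Theorem A]{Wouters}, for unital and non-unital algebras alike.

\end{document}
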